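# A short proof of Brion's theorem on commutative algebraic groups up to isogeny

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brion described the category of commutative algebraic groups up to isogeny over an arbitrary field and showed that it has homological dimension one. We give a short proof of all five parts of his theorem from textbook facts. The main step is the formula $\operatorname{Ext}^1(\mathbb G_a,X)\cong\operatorname{Hom}(\mathbb G_a,X/pX)$ for unipotent $X$ in characteristic $p$. We obtain it by taking $p$-th roots and logarithmic derivatives of units in finite-dimensional algebras. No Witt vectors, Dieudonné modules or pro-algebraic groups are used.

## 1. Introduction

Throughout, a *group* is a commutative group scheme of finite type over a field $k$. Groups form an abelian category $\mathcal C_k$ [SGA3, VI$_A$.5.4]. Let $\mathcal D_k$ be its quotient by the Serre subcategory of finite groups. Let
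$$\mathcal T_k,\quad \mathcal U_k,\quad \mathcal L_k,\quad \mathcal A_k,\quad \mathcal S_k$$
be the full subcategories of objects isomorphic in $\mathcal D_k$ to, respectively, a torus, a unipotent group, an affine group, an abelian variety and a semi-abelian variety. We often omit the subscript $k$.

**Theorem** (Brion [B1]). *Let $k$ be any field.*

**(i)** *The category $\mathcal D_k$ is artinian and noetherian. Its simple objects are exactly $\mathbb G_a$, the simple tori and the simple abelian varieties.*

**(ii)** *The product functor $\mathcal T_k\times\mathcal U_k\to\mathcal L_k$ is an equivalence.*

**(iii)** *If $\operatorname{char}k=p>0$, the product functor $\mathcal S_k\times\mathcal U_k\to\mathcal D_k$ is an equivalence. If moreover $k$ is algebraic over $\mathbb F_p$, so is the product functor $\mathcal T_k\times\mathcal A_k\to\mathcal S_k$.*

**(iv)** *For every purely inseparable extension $k'/k$, base change $\mathcal D_k\to\mathcal D_{k'}$ is an equivalence.*

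**(v)** *The homological dimension of $\mathcal D_k$ is $1$: the Yoneda groups $\operatorname{Ext}^n$ vanish for all $n\ge2$, and $\operatorname{Ext}^1$ is not identically zero.*

Brion states the theorem for the full subcategory of smooth connected groups. This subcategory is equivalent to $\mathcal D_k$, as we also prove in §2.

### Previous results and proofs

For algebraically closed $k$, Serre [S1] and Oort [Oo] showed that $\mathcal C_k$ has homological dimension $1$ in characteristic zero and $2$ otherwise. The upper bound in (v) follows for semi-abelian varieties from Orgogozo [Or], and in characteristic zero from Mazzari [Ma]. I know of three proofs of (v) in general, all due to Brion.

- The original proof [B1] develops structure theory over imperfect fields. It uses a lifting theorem for finite quotients to lift exact sequences from $\mathcal D_k$ to $\mathcal C_k$. For unipotent groups in characteristic $p$, it quotes the computation of $\operatorname{Ext}^1(\mathbb G_a,\mathbb G_a)$ and $\operatorname{Ext}^2(\mathbb G_a,\mathbb G_a)$ from the theory of Witt groups [DG, V.1.5].
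- The more conceptual proof in [B2] identifies $\mathcal D_k$ with a category of modules. That paper contains a short formal argument [B2, Cor. 2.4] which gives the upper bound except for unipotent groups in characteristic $p$. For these it relies on the classification by modules over a localized Dieudonné ring [DG, V.3.6.7].
- The paper [B3] treats more general isogeny categories, using projective objects in pro-artinian categories.

### What is new

The contribution is a shorter proof with fewer prerequisites. There are two main simplifications.

First, the unipotent case is proved directly. Lemma 1 shows that an object killed by $p$ is semisimple, and that every unipotent object has the form $pY$. The snake lemma then computes $\operatorname{Ext}^1(\mathbb G_a,-)$, and this gives both bounds on the homological dimension. The two assertions of Lemma 1 also follow from the classical theory in [S2, VII, §2]. The point is that each has a proof of a few lines, and that they suffice.

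Second, (iv) is proved first, by observing that a Frobenius twist is a quasi-inverse to base change. In [B1, §3.3] that twist is used to descend groups and subgroups, and fullness needs a further argument. Once (iv) is known we may assume $k$ perfect and work inside $\mathcal D_k$. Neither lifting result is then needed, and the first half of (iii) is Fitting's lemma.

The remaining arguments are known ones, included with proofs. Section 5.1 is a condensed form of [B2, Cor. 2.4]. The splitting over finite fields is the usual Frobenius weight argument. The example in §5.3 is the construction of Rosenlicht and Serre [S2, VII, §3].

### Standard facts used

The functor $\mathcal C\to\mathcal D$ is exact, kills exactly the finite groups, and inverts exactly the isogenies (homomorphisms with finite kernel and cokernel). Subobjects in $\mathcal D$ are represented by closed subgroups, and
$$\operatorname{Hom}_{\mathcal D}(G,H)=\varinjlim\operatorname{Hom}_{\mathcal C}(G',H/H'),\tag{1}$$
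where $G/G'$ and $H'$ are finite [Ga, III.1]. If $G$ is smooth and connected, then necessarily $G'=G$.

We use the usual stability properties of affine, unipotent and proper groups, and the following classical facts. See [Co] for Chevalley's theorem, [DG, II and IV] for Frobenius and affine groups, and [Mi] and [B4, §3.3] for abelian varieties.

**(F1)** Let $k$ be perfect. Then $G^0_{\rm red}$ is a smooth connected subgroup of $G$ with finite quotient. By Chevalley's theorem and the Jordan decomposition, it is an extension of an abelian variety by $T\times U$, where $T$ is a torus and $U$ is smooth, connected and unipotent. Every such $U$ is a successive extension of copies of $\mathbb G_a$ and embeds in a group of unitriangular matrices.

**(F2)** Tori and abelian varieties are isogenous to products of simple ones (Maschke and Poincaré). The reduced identity component of a subgroup of a torus, or of an abelian variety, is again a torus, or an abelian variety. In characteristic zero, every unipotent group is a power of $\mathbb G_a$.

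**(F3)** Every homomorphism from a torus to a unipotent group, or from an abelian variety to an affine group, is zero. Multiplication by $n\ge1$ is an isogeny on tori and on abelian varieties. On an abelian variety $A$ it has degree $n^{2\dim A}$.

**(F4)** In characteristic $p$, let $q$ be a power of $p$, and let $G^{(q)}$ be the base change of $G$ along the map $x\mapsto x^q$ of $k$. The relative Frobenius $G\to G^{(q)}$ is an isogeny, natural in $G$. If $G$ is smooth, it has degree $q^{\dim G}$.

## 2. Purely inseparable extensions: proof of (iv)

Base change along a field homomorphism $\sigma$ is exact, and it preserves and reflects finiteness. It therefore induces an exact functor $\sigma^*$ of isogeny categories which kills no non-zero object. Such a functor is faithful.

Let $k'/k$ be purely inseparable, of characteristic $p>0$. Suppose first that it is finite, and choose a power $q$ of $p$ with $k'^q\subset k$. Let $i:k\to k'$ be the inclusion, and let $j:k'\to k$ be $x\mapsto x^q$. Both $ji$ and $ij$ are $q$-th power maps. So both $j^*i^*$ and $i^*j^*$ are given by $G\mapsto G^{(q)}$, which is isomorphic to the identity functor by (F4). Hence $i^*$ is an equivalence, with quasi-inverse $j^*$.

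Now let $k'/k$ be an arbitrary purely inseparable extension. Any finite collection of $k'$-groups, closed subgroups and homomorphisms is defined over a finite subextension [EGA, §8]. By (1), this applies to every object of $\mathcal D_{k'}$, and to every morphism between base changes of $k$-groups. The finite case then shows that base change is essentially surjective and full. This proves (iv). ∎

**Reduction to perfect fields.** We have just descended a $k'$-group to $k$, up to isogeny, by choosing a model over a finite subextension and applying $j^*$. If the subextension is large enough, both steps preserve the properties of being smooth, connected, affine, unipotent, a torus, an abelian variety or a semi-abelian variety. So the equivalence (iv) restricts to equivalences on $\mathcal T,\mathcal U,\mathcal L,\mathcal A$ and $\mathcal S$.

Take $k'$ to be the perfect closure of $k$. By (F1), it follows that every object of $\mathcal D_k$ is isomorphic to a smooth connected group. Also, by (F2), a torus or abelian variety is simple in the usual sense exactly when it is a simple object of $\mathcal D_k$. All the remaining assertions of the theorem are therefore unchanged on passing to $k'$.

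**From now on, $k$ is perfect.**

## 3. Proof of (i), (ii) and (iii)

**Proof of (i).** Dimension is invariant under isogeny, and a proper subobject in $\mathcal D$ has strictly smaller dimension. So every object has finite length, and $\mathbb G_a$ is simple. By (F1), every object $G$ lies in an exact sequence
$$0\to T\times U\to G\to A\to0\tag{2}$$
in $\mathcal D$, where $T$ is a torus, $U$ is a successive extension of copies of $\mathbb G_a$, and $A$ is an abelian variety. If $G$ is simple, it is thus $\mathbb G_a$, a simple torus or a simple abelian variety. ∎

Call these three types of simple objects *additive*, *toric* and *abelian*. By (1) and (F3), simple objects of different types are not isomorphic. By (2), the subcategories $\mathcal U$, $\mathcal T$ and $\mathcal A$ consist of the objects all of whose composition factors have the corresponding type. Likewise, $\mathcal L$ consists of the objects with no abelian factor, and $\mathcal S$ of those with no additive factor. In particular, all five are Serre subcategories.

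There are no non-zero morphisms between objects without a common composition factor. Hence the three product functors in (ii) and (iii) are fully faithful, and it remains to prove essential surjectivity.

**Proof of (ii).** If $G\in\mathcal L$, then $A=0$ in (2). ∎

**Proof of (iii).** Since $G$ has finite length, Fitting's lemma for multiplication by $p$ gives
$$G\cong p^nG\times G[p^n]\qquad(n\gg0),$$
where $G[m]$ denotes the kernel of $m$. Multiplication by $p$ is invertible on the first summand, and hence on its composition factors. It is nilpotent on the second summand. Since $p$ is zero on $\mathbb G_a$ and invertible on the other simple objects, we get $p^nG\in\mathcal S$ and $G[p^n]\in\mathcal U$.

Now suppose $k$ is algebraic over $\mathbb F_p$, and let $0\to T\to G\to A\to0$ be a semi-abelian variety. This sequence is defined over a finite subfield, and it suffices to split it up to isogeny there. So assume $k$ finite. Choose a power $q$ of $|k|$ such that $T$ becomes a split torus over $\mathbb F_q$.

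The $q$-Frobenius $\pi$ is a natural endomorphism of every $k$-group, and so is $z=\pi-q$. On $T$ we have $z=0$, as one checks over $\mathbb F_q$. On the abelian subvariety $B=(\ker z_A)^0_{\rm red}$ we have $\pi=q$. Comparing degrees gives $q^{\dim B}=q^{2\dim B}$, so $B=0$. Thus $z_A$ is an isogeny.

Since $z_G$ kills $T$, it induces a homomorphism $s:A\to G$ lifting $z_A$. Then $s\circ z_A^{-1}$ is a section of $G\to A$ in $\mathcal D$. ∎

## 4. Unipotent groups in characteristic $p$

In this section $\operatorname{char}k=p>0$.

Let $R=k\oplus\mathfrak m$ be a finite-dimensional commutative $k$-algebra, where $\mathfrak m$ is a nilpotent ideal. We regard $1+\mathfrak m$ as a smooth connected unipotent group under multiplication. Its $\bar k$-points are $1+\mathfrak m\otimes\bar k$, and its endomorphism $p$ is $u\mapsto u^p$.

**Lemma 1.** *Let $X\in\mathcal U$.*

**(a)** *If $pX=0$, then $X$ is semisimple.*

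**(b)** *$X$ is a subobject of some $Y\in\mathcal U$ with $pY=X$.*

*Proof.* Represent $X$ by a smooth connected group of unitriangular $N\times N$ matrices. The $\bar k$-span of the matrices $g-1$, for $g\in X(\bar k)$, is Galois stable. As $k$ is perfect, it equals $\mathfrak m\otimes\bar k$ for a subspace $\mathfrak m\subset M_N(k)$. These matrices commute, are strictly upper triangular, and satisfy
$$(g-1)(h-1)=(gh-1)-(g-1)-(h-1).$$
So $R=k\oplus\mathfrak m$ is an algebra as above, and $X\subset1+\mathfrak m$. (An inclusion of reduced closed subgroups can be checked on $\bar k$-points.) Fix a basis $x_1,\dots,x_r$ of $\mathfrak m$.

(a) The group $pX$ is finite, smooth and connected, so it is trivial. Hence $(g-1)^p=g^p-1=0$ for all $g\in X(\bar k)$. The $p$-th power map is additive on $R\otimes\bar k$, so $x_i^p=0$ for all $i$. Thus $R$ is a quotient of
$$B=k[t_1,\dots,t_r]/(t_1^p,\dots,t_r^p),$$
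and $1+\mathfrak m$ is a quotient of $1+\mathfrak n$, where $\mathfrak n=(t_1,\dots,t_r)\subset B$.

The derivations $\partial_i=\partial/\partial t_i$ are well defined on $B$, because $\partial_i(t_j^p)=0$. The logarithmic derivative
$$1+\mathfrak n\longrightarrow (B^r,+)\cong\mathbb G_a^{\,rp^r},\qquad u\longmapsto\bigl(u^{-1}\partial_1u,\dots,u^{-1}\partial_ru\bigr),$$
is a homomorphism of algebraic groups. A polynomial of degree less than $p$ in each variable is constant if all its partial derivatives vanish. So the kernel has only one $\bar k$-point, and is therefore finite.

In $\mathcal D$ we now have
$$X\hookrightarrow 1+\mathfrak m\twoheadleftarrow 1+\mathfrak n\hookrightarrow\mathbb G_a^{\,rp^r}.$$
Thus $X$ is a subquotient of a semisimple object, and so is semisimple.

(b) Put
$$R'=R[y_1,\dots,y_r]/(y_1^p-x_1,\dots,y_r^p-x_r).$$
This algebra is free over $R$ and contains $R$. We have $R'=k\oplus\mathfrak m'$, where $\mathfrak m'=(y_1,\dots,y_r)$ is nilpotent. Let $H=1+\mathfrak m'$. For $a_1,\dots,a_r\in\bar k$,
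$$1+\sum_i a_ix_i=\Bigl(1+\sum_i a_i^{1/p}y_i\Bigr)^p.$$
Hence $X\subset1+\mathfrak m\subset pH$. Take for $Y$ the inverse image of $X$ under $p:H\to H$. ∎

**Proposition 2.** *For $X\in\mathcal U$ there is an isomorphism, natural in $X$,*
$$\beta:\operatorname{Ext}^1_{\mathcal U}(\mathbb G_a,X)\xrightarrow{\ \sim\ }\operatorname{Hom}_{\mathcal U}(\mathbb G_a,X/pX).$$

*Proof.* Let $0\to X\to E\to V\to0$ be exact in $\mathcal U$, with $pV=0$. The snake lemma for multiplication by $p$ gives an exact sequence
$$E[p]\longrightarrow V\xrightarrow{\ \beta(E)\ }X/pX\longrightarrow E/pE.\tag{3}$$
The connecting map $\beta(E)$ is compatible with direct sums, push-outs and pull-backs of such extensions. Taking $V=\mathbb G_a$ therefore defines a natural homomorphism $\beta$.

*Injectivity.* If $\beta(E)=0$, then $E[p]\to\mathbb G_a$ is an epimorphism. It has a section, because $E[p]$ is semisimple by Lemma 1(a). So the extension splits.

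*Surjectivity.* Choose $Y\supset X$ with $pY=X$, by Lemma 1(b). Apply (3) with $E=Y$ and $V=Y/X$. The last arrow is zero, so $\beta(Y):Y/X\to X/pX$ is an epimorphism. It has a section, because $Y/X$ is semisimple by Lemma 1(a). Hence every $h:\mathbb G_a\to X/pX$ can be written as $\beta(Y)\circ\tilde h$ with $\tilde h:\mathbb G_a\to Y/X$. The pull-back of the extension $Y$ along $\tilde h$ is sent to $h$ by $\beta$. ∎

## 5. Proof of (v)

A Yoneda class of degree at least $2$ is a product with a factor of degree $2$. For the upper bound it therefore suffices to prove that $\operatorname{Ext}^2=0$. In characteristic $p$ we may treat $\mathcal S$ and $\mathcal U$ separately, by (iii).

Every class in $\operatorname{Ext}^2(Z,W)$ is a Yoneda product $\alpha\cdot\eta$, with $\eta\in\operatorname{Ext}^1(Z,K)$ and $\alpha\in\operatorname{Ext}^1(K,W)$ for some object $K$. Yoneda products satisfy $\alpha\cdot f_*\eta'=f^*\alpha\cdot\eta'$. So $\alpha\cdot\eta=0$ as soon as we find
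$$f:K'\to K\quad\text{with}\quad f^*\alpha=0\quad\text{and}\quad\eta\in f_*\operatorname{Ext}^1(Z,K').\tag{4}$$

### 5.1. Vanishing for $\mathcal D$ in characteristic zero and for $\mathcal S$ in characteristic $p$

Work in either of these categories. By (ii) and (F2), its affine objects and its abelian varieties are semisimple. Every object $G$ lies in an exact sequence
$$0\to L_G\to G\to A_G\to0$$
with $L_G$ affine and $A_G$ an abelian variety.

*Every affine object $P$ is projective.* Let $G\to P$ be an epimorphism. The cokernel of $L_G\to P$ is a quotient of both $A_G$ and $P$, so it is zero. Since $L_G$ is semisimple, $L_G\to P$ has a section. Hence so does $G\to P$.

*Every abelian variety $B$ is injective.* Let $B\to G$ be a monomorphism. The kernel of $B\to A_G$ is a subobject of both $B$ and $L_G$, so it is zero. Since $A_G$ is semisimple, $B\to A_G$ has a retraction. Hence so does $B\to G$.

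The inclusion $f:L_K\to K$ now satisfies (4). The first condition holds because $\operatorname{Ext}^1(L_K,W)=0$, and the second because $\operatorname{Ext}^1(Z,A_K)=0$.

### 5.2. Vanishing for $\mathcal U$ in characteristic $p$

By the long exact sequence and induction on the length of $Z$, we may assume $Z=\mathbb G_a$. Represent $\alpha$ by
$$0\to W\to X\xrightarrow{\ f\ }K\to0.$$
Then $f^*\alpha=0$. The epimorphism $X/pX\to K/pK$ has a section, by Lemma 1(a). By Proposition 2, the map
$$f_*:\operatorname{Ext}^1(\mathbb G_a,X)\to\operatorname{Ext}^1(\mathbb G_a,K)$$
is therefore surjective, and (4) holds. This completes the proof of the upper bound.

### 5.3. A non-split extension

In characteristic $p$, Proposition 2 gives $\operatorname{Ext}^1(\mathbb G_a,\mathbb G_a)\cong\operatorname{End}(\mathbb G_a)\ne0$.

In characteristic zero, take an elliptic curve $E$ over $k$, with addition map $m$. Let $X\to E$ be a $\mathbb G_a$-torsor with non-zero class $\xi\in H^1(E,\mathcal O_E)$. The Künneth formula and restriction to the two axes of $E\times E$ give $m^*\xi=\mathrm{pr}_1^*\xi+\mathrm{pr}_2^*\xi$. So $m$ lifts to a morphism $\mu:X\times X\to X$ with
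$$\mu(x+a,y+b)=\mu(x,y)+a+b\qquad(a,b\in\mathbb G_a).$$
Choose $e\in X(k)$ above $0$. After adding a constant to $\mu$, we have $\mu(e,e)=e$.

Two lifts $X^n\to X$ of the sum map $E^n\to E$ that are equivariant in each variable differ by a regular function on $E^n$, that is, by a constant. They are thus equal if they agree at $(e,\dots,e)$. Taking $n=1,2,3$ shows that $\mu$ has unit $e$, is commutative, and is associative. The map $(x,y)\mapsto(x,\mu(x,y))$ is a morphism of $\mathbb G_a$-torsors covering an automorphism of $X\times E$. It is therefore an isomorphism, so inverses exist. We obtain an extension of groups
$$0\to\mathbb G_a\to X\to E\to0.$$

The groups $X$ and $\mathbb G_a$ are smooth and connected, and $\mathbb G_a$ has no non-zero finite subgroup in characteristic zero. By (1), a retraction $X\to\mathbb G_a$ in $\mathcal D$ would be a retraction in $\mathcal C$. It would trivialize the torsor, contradicting $\xi\ne0$. So the extension does not split in $\mathcal D$.

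This proves (v) and completes the proof of the theorem. ∎
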